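\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isoperimetry for harmonic measures]{Isoperimetric inequalities and spectral gap for harmonic measures on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability measures on the sphere $S^n$ with density proportional to $|y-x|^{-(n+\alpha)}$, where $|x|<1$. The value $\alpha=1$ gives the harmonic measure. For $\alpha$ outside the interval $(-1,\frac{n-4}{3})$ we determine all the extremal sets in the isoperimetric inequality, for every $x$ and every volume. They are spherical caps, which for $|\alpha|>n$ lose the symmetry of the measure beyond a threshold volume. Inside that interval we solve the problem under a restriction on $|x|$. Then, for every real $\alpha$, we compute the infimum over $x$ of the spectral gap. This answers questions of E.~Milman, and gives the sharp constant $3n/4$ for the harmonic measure.
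\end{abstract}

\maketitle

\section{Introduction}

Isoperimetric inequalities are a basic source of concentration estimates and of functional inequalities (see \textit{e.g.}\ \cite{ledoux}), but their extremal sets are known for few probability measures. The classical examples are the Gaussian measure \cite{borell,sudakov} and the uniform measure $\sigma$ on the unit sphere $S^n\subset\mathbb{R}^{n+1}$. For the latter, the theorem of L\'evy and Schmidt states that
\begin{equation}\label{levy}
P_\sigma(E)\geq P_\sigma(C)\qquad\text{whenever $C$ is a cap and }\sigma(C)=\sigma(E),
\end{equation}
where $P_\sigma$ is the perimeter.

The measure $\sigma$ is the exit distribution from the unit ball of Brownian motion started at the origin. Starting from another point $x$ gives the harmonic measure, which is the member $\alpha=1$ of the family
\begin{equation}\label{family}
d\mu_x^{n,\alpha}(y)=\frac{c_x^{n,\alpha}}{|y-x|^{n+\alpha}}\,d\sigma(y),\qquad n\geq2,\quad |x|<1,\quad\alpha\in\mathbb{R}.
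\end{equation}
Let $\lambda_x^{n,\alpha}$ denote the spectral gap of $\mu_x^{n,\alpha}$. For $\alpha=1$, Schechtman and Schmuckenschl\"ager \cite{ss} proved sub-Gaussian concentration uniformly in $x$, and Barthe, Ma and Zhang \cite{bmz} proved that $\frac{n-1}{2}\leq\lambda_x^{n,1}\leq n$.

The whole family was studied by E.~Milman \cite{milman}. From a curvature-dimension condition he derived lower bounds on the isoperimetric profile and on the spectral gap, uniform in $x$, for $-1<\alpha<3n-4$. In \cite[Section 4.2]{milman} he asks what happens outside this range. He expects $\inf_x\lambda_x^{n,\alpha}$ to be of order $n$ for $-n\leq\alpha\leq0$, raises the possibility that it degenerates near $\alpha=3n$, and leaves the case $\alpha<-n$ open.

\medskip

Our first aim is to find the extremal sets, which to our knowledge were known only when $\mu_x^{n,\alpha}=\sigma$ (see Section \ref{sec:iso}). Two families of caps compete: the caps centered at the point of least density, and the caps cut out by hyperplanes through the point $2x/(1+|x|^2)$. When $\alpha>n$ or $\alpha<-n$, the first family is extremal up to a threshold volume, and the second from there up to volume $1/2$. When $-n<\alpha<n$, we prove that the first family is extremal up to volume $1/2$, with one reservation: \emph{for $-1<\alpha<\frac{n-4}{3}$ our proof requires a restriction on $|x|$}. Thus the isoperimetric problem is solved completely in the ranges not covered by \cite{milman}. For the harmonic measure it is solved for every $x$ if $n\leq7$, and for $|x|\leq1-3/\sqrt n$ in higher dimension.

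Our second aim is the spectral gap, and here there is no restriction (see Section \ref{sec:functional}). We give a formula for $\inf_x\lambda_x^{n,\alpha}$ valid for all $\alpha\in\mathbb{R}$. It always lies between $n/2$ and $n$, which confirms Milman's expectation. It equals $n$ for all $\alpha\geq2$, so that nothing happens near $3n$, and it equals $3n/4$ for the harmonic measure.

\medskip

Let us indicate the origin of our tools and some related works. For $\alpha\geq n-2$ and $\alpha<-n$ we reduce the problem to a generating curve, as in Chambers' proof of the log-convex density conjecture \cite{chambers} and in \cite{boyer}. The main step is that the curvatures of this curve solve a linear system with non-negative coefficients. For the other values of $\alpha$ we use a radial map which does not increase area, in the spirit of \cite{betta,bray}. The spectral estimates rest on the test function criteria of Barta \cite{barta} and of Chen and Wang \cite{chenwang}. Functional inequalities for $\alpha=n$ (the M\"obius measures) are studied in \cite{yao}, and on the circle in \cite{mazhang}. Alexandrov-type theorems for radial densities can be found in \cite{baixia,johne}.

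\section{Harmonic measures: definition and first properties}\label{sec:def}

In this section we fix the notation and examine the two families of caps.

Since $\mu_x^{n,\alpha}=\sigma$ when $x=0$ or $\alpha=-n$, we exclude these cases until Section \ref{sec:gap}. We write $\mu=\mu_x^{n,\alpha}$ and
\[
d=n-1,\qquad\beta=\frac{n+\alpha}{2},\qquad a=\frac{1+|x|^2}{2|x|}>1,\qquad e=\operatorname{sgn}(\beta)\frac{x}{|x|},\qquad t=\langle y,e\rangle .
\]
The density $f$ of $\mu$ with respect to the Riemannian volume is a function of $t$, and
\[
\frac{f'}{f}=\frac1w,\qquad\text{where}\quad w=A-Bt>0,\quad A=\frac{a}{|\beta|},\quad B=\frac1\beta .
\]
We set $t_0=B/A\in(-1,1)$ and $x^*=t_0e=2x/(1+|x|^2)$. Note that $dB\leq1$ means that $\alpha\geq n-2$ or $\alpha<-n$, and that $nB<1$ means that $|\alpha|>n$. Given an orthonormal basis $e_1,\dots,e_n$ of $e^\perp$, we put $y_i=\langle y,e_i\rangle$.

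The perimeter of a Borel set $E$ is $P(E)=\int_{\partial^ME}f\,d\mathcal{H}^{d}$, where $\partial^ME$ is the essential boundary. A set is \emph{extremal} if it has least perimeter among the sets of its measure. Sets are identified when they differ by a null set.

We recall the variation formulas (see \textit{e.g.}\ \cite{rcbm}). Let $\Sigma$ be a smooth closed hypersurface with outer unit normal $\nu$, second fundamental form $\mathrm{II}=\nabla\nu$ and mean curvature $H=\operatorname{tr}\mathrm{II}$. Its weighted mean curvature is
\[
H_\mu=H+h,\qquad h=\frac{\langle\nu,e\rangle}{w}.
\]
Under a deformation with normal speed $u$, the derivatives of the measure, of the perimeter and of $H_\mu$ are $\int_\Sigma uf$, $\int_\Sigma H_\mu uf$ and (for constant $H_\mu$) $-Lu$, where
\[
Lu=f^{-1}\operatorname{div}_\Sigma(f\nabla u)+\big(|\mathrm{II}|^2+d-\nabla^2\log f(\nu,\nu)\big)u .
\]
Let $Q$ be the quadratic form of $-L$ in $L^2(\Sigma,f)$. A hypersurface with constant $H_\mu$ is \emph{stable} if $Q(u)\geq0$ for all $u\in H^1(\Sigma)$ with $\int_\Sigma uf=0$. Rotations fixing $e$ preserve $\mu$. Hence, if $H_\mu$ is constant,
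\begin{equation}\label{jacobi}
LJ=0\qquad\text{for}\quad J=y_1\nu_2-y_2\nu_1 .
\end{equation}

\begin{definition}[Polar and focal caps]
For $s\in(-1,1)$, the set $C_s=\{t<s\}$ is called a \emph{polar cap}. For a unit vector $\xi$, the set $K_\xi=\{y\in S^n:\langle y-x^*,\xi\rangle<0\}$ is called a \emph{focal cap}. The two families share the cap $K_e=C_{t_0}$, and we set $v_0=\mu(K_e)$.
\end{definition}

\begin{lemma}[Polar caps]\label{polar}
If $s>t_0$, then $\partial C_s$ is unstable. If $dB\leq1$ and $s<t_0$, then $H_\mu>0$ on $\partial C_s$. In particular, if $dB\leq1$, then $s\mapsto P(C_s)$ is strictly increasing on $(-1,t_0]$.
\end{lemma}

\begin{proof}
Since $B(1-s^2)-sw=A(t_0-s)$ on $\partial C_s$, we have there
\[
H_\mu=\frac{-ds}{\sqrt{1-s^2}}+\frac{\sqrt{1-s^2}}{w}=\frac{(1-dB)(1-s^2)+dA(t_0-s)}{w\sqrt{1-s^2}}
\]
and $\nabla^2\log f(\nu,\nu)=A(t_0-s)/w^2$. Moreover $|\mathrm{II}|^2+d=d/(1-s^2)$, which is the eigenvalue of $y_1$ for the Laplacian of $\partial C_s$. Therefore $Q(y_1)=A(t_0-s)w^{-2}\int y_1^2f$, while $\int y_1f=0$. All the assertions follow.
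\end{proof}

Up to a rotation fixing $e$, a focal cap corresponds to $\xi=\sin\gamma\,e+\cos\gamma\,e_1$ with $|\gamma|\leq\pi/2$. We denote its measure by $V(\gamma)$. Then $V(\gamma)+V(-\gamma)=1$ and $V(\pi/2)=v_0$.

\begin{lemma}[Focal caps]\label{focal}
\begin{enumerate}[i)]
\item On $\partial K_\xi$ the function $h$ is constant and $H_\mu=(1-dB)h$. This constant $h$ is increasing in $\gamma$ and has the sign of $\gamma$.
\item For $|\gamma|<\pi/2$, the derivative $V'(\gamma)$ has the sign of $nB-1$.
\item If $\frac1n<B\leq\frac1d$ and $|\gamma|<\pi/2$, then $\partial K_\xi$ is unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=t_0\sin\gamma$, so that $\Sigma=\partial K_\xi=\{\langle y,\xi\rangle=c\}$ and $\nu=(\xi-cy)/\sqrt{1-c^2}$. Then $h=\sin\gamma/(A\sqrt{1-c^2})$, and the principal curvatures equal $-c/\sqrt{1-c^2}=-Bh$. This gives i).

On $\Sigma$ we have $t-t_0=\cos\gamma\,\langle y-x^*,\partial_\gamma\xi\rangle$. Hence, as $\gamma$ varies, $\Sigma$ moves with normal speed
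\[
\phi=-\frac{t-t_0}{\cos\gamma\,\sqrt{1-c^2}} .
\]
Using $\Delta_\Sigma t=-dt-H\langle\nu,e\rangle$, $|\nabla t|^2=1-t^2-\langle\nu,e\rangle^2$ and $wH=-dB\langle\nu,e\rangle$, we get
\[
f^{-1}\operatorname{div}_\Sigma(fw\nabla t)=w\Delta_\Sigma t+(1-B)|\nabla t|^2=dA(t_0-t)+(1-nB)|\nabla t|^2 .
\]
Thus $dA\int_\Sigma(t-t_0)f=(1-nB)\int_\Sigma|\nabla t|^2f$. Since $V'=\int_\Sigma\phi f$, this proves ii).

We turn to iii). The function $J$ of \eqref{jacobi} is a non-zero multiple of $y_2$. It changes sign, so it is not a first eigenfunction, and there is a function $u$ with $Q(u)<0$. By i), $-L\phi$ is a constant $m\geq0$, and by ii), $V'>0$. With $k=\int uf/V'$, the function $u-k\phi$ has mean zero and $Q(u-k\phi)=Q(u)-k^2mV'<0$.
\end{proof}

\section{Isoperimetric inequality}\label{sec:iso}

In the first two subsections we describe the extremal sets when $dB\leq1$. The third deals with $dB>1$ by a different method. The results are collected in Theorem \ref{main}.

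\subsection{Reduction to a curve}

We use the following standard facts (see \cite{morgan}, in particular Section 3.10 for densities, and \cite{maggi,rcbm}). Extremal sets exist for every volume. The boundary of an extremal set is a real-analytic hypersurface with constant $H_\mu$, outside a closed singular set of Hausdorff dimension at most $n-8$ (empty if $n\leq7$). Its tangent cones are perimeter-minimizing, and a point is regular if one of them is a half-space. If there is no singular point, the boundary is stable.

The next lemma is Hsiang's reflection argument (compare \cite{hutchings}).

\begin{lemma}\label{hsiang}
Let $E$ be extremal. There exist an extremal set $F$ of the same measure and an orthonormal basis $e_1,\dots,e_n$ of $e^\perp$ such that $\partial F$ is smooth and $F$ is invariant under the group $O(n-1)$ fixing $e$ and $e_1$. Moreover, if $F$ is a cap, then $E=F$.
\end{lemma}

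\begin{proof}
Let $\Pi$ be a linear hyperplane which contains $e$ and bisects the measure of an extremal set $E$. Doubling each half by reflection gives two sets $E^\pm$ of measure $\mu(E)$, with $P(E^+)+P(E^-)=2P(E)-2P(E;\Pi)$. Hence both are extremal, and $\Pi$ carries no perimeter.

By the intermediate value theorem, we can do this successively with $n-1$ mutually orthogonal hyperplanes $e_n^\perp,\dots,e_2^\perp$. We obtain an extremal set $F$ which is even in each of $y_2,\dots,y_n$ and coincides with $E$ in the wedge $W=\{y_2,\dots,y_n>0\}$. The walls carry no perimeter, so $\partial F$ meets $W$.

For every unit vector $\xi$ in the span of $e_2,\dots,e_n$, the hyperplane $\xi^\perp$ now bisects $F$. At a regular point $y\in\partial F\cap\xi^\perp$ we must have $|\langle\nu,\xi\rangle|\in\{0,1\}$. Otherwise the doubles of $F$ would have a dihedral angle as a tangent cone, and this is not minimizing.

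Suppose that $\nu$ is not orthogonal to the $O(n-1)$-orbit of some regular point. If $n\geq4$, a suitable $\xi$ tangent to the orbit gives $0<|\langle\nu,\xi\rangle|<1$, which is impossible. If $n=3$, then $\nu$ is tangent to the orbits near that point. An open piece of $\partial F$ then lies in some $\xi^\perp$, which is again impossible. If $n=2$ the orbits are finite. So the infinitesimal rotations are tangent to $\partial F$, and $F$ is $O(n-1)$-invariant.

An orbit off the fixed circle has dimension $n-2$, so it cannot be singular. At a boundary point on that circle, a tangent cone is $O(n-1)$-invariant, so its boundary is a union of circular cones. These are minimal, hence they reduce to a hyperplane. Thus $\partial F$ is smooth.

Finally, let $F$ be a cap. Then $\partial E$ contains an open piece of the sphere $\partial F$. The singular set of $\partial E$ does not disconnect this sphere, so $\partial F\subset\partial E$ by analytic continuation. Since $P(E)=P(F)$ and the two sets agree in $W$, we get $E=F$.
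\end{proof}

Let $F$ be as in Lemma \ref{hsiang}, and put $r=(y_2^2+\dots+y_n^2)^{1/2}$. The boundary $\partial F$ is generated by finitely many analytic curves in the half-sphere $\{t^2+y_1^2+r^2=1,\ r\geq0\}$. Each of them is either a loop in $\{r>0\}$, or an arc meeting $\{r=0\}$ orthogonally at both ends. Along these curves, primes denote derivatives with respect to arc length.

\begin{lemma}\label{monotone}
On each generating curve, either $t$ is constant, or $t'$ has no zero in $\{r>0\}$. In particular there is no loop.
\end{lemma}

\begin{proof}
On the hypersurface generated by the curve, the function \eqref{jacobi} is $J=\pm t'y_2/r$. Suppose that $t'$ vanishes at a point of $\{r>0\}$, but not identically. Let $I$ be a maximal subarc on which $t'\neq0$. Its complement in the curve contains an arc.

Let $u$ be equal to $J$ on the part of $\partial F$ generated by $I$, and to $0$ elsewhere. Then $u$ is Lipschitz and odd in $y_2$, and $Q(u)=0$ by integration by parts. By stability, $u$ minimizes $Q$ among functions of mean zero, so that $Lu$ is constant. Hence $u$ is analytic. But $u$ vanishes on an open subset of each component of $\partial F$, a contradiction.

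On a loop $t'$ has a zero, and $t$ cannot be constant, because the level sets of $t$ in the half-sphere are arcs.
\end{proof}

\subsection{The components of the boundary}

The following proposition is the main step.

\begin{proposition}\label{ode}
Assume that $dB\leq1$. Then each component of $\partial F$ is the boundary of a polar cap or of a focal cap.
\end{proposition}

\begin{proof}
By Lemma \ref{monotone}, it suffices to consider an arc, parametrized by $[0,\ell]$, on which $g:=-t'/w$ is positive in the interior. Let $k_1$ be its curvature, so that $\nu'=k_1(t,y_1,r)'$. Let $k=\nu_r/r$, where $\nu_r$ is the $r$-component of $\nu$. Then $H=k_1+(d-1)k$ and $k'=(k_1-k)r'/r$. At both ends $r=0$ and $k=k_1$. Set
\[
D=k_1-k,\qquad q=k_1+Bh,\qquad M=H+dBh .
\]
Differentiating $h=\langle\nu,e\rangle/w$ gives $h'=-gq$. Since $H+h$ is constant and $H=dk+D$, we obtain the system
\begin{equation}\label{system}
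(r^dD)'=r^dg\,q,\qquad M'=(1-dB)\,g\,q,\qquad dq=M+(d-1)D,
\end{equation}
with $D(0)=0$ and $M(0)=dq(0)$.

Suppose that $q(0)>0$. As long as $q$ stays positive, \eqref{system} gives $D\geq0$ and $M\geq M(0)$, and hence $q\geq q(0)$. So $q\geq q(0)$ on the whole arc, and $r^dD$ is strictly increasing. This is absurd, because $r^dD$ vanishes at both ends. The system is linear in $(D,M,q)$, so $q(0)<0$ is excluded in the same way.

Hence $q(0)=0$. Fix $\ell'<\ell$. Since $r'(0)=1$, the ratio $r(s')/r(s)$ is bounded for $0<s'\leq s\leq\ell'$. Integrating \eqref{system} therefore gives $|q(s)|\leq C\int_0^s|q|$ on $[0,\ell']$. By Gronwall's lemma $q\equiv0$, and then $D\equiv0$.

So $h$ is constant and $k_1=k=-Bh$. Consequently the non-zero vector $\xi=\nu+Bh\,y$ is constant on the component. It satisfies $\langle\xi,y\rangle=Bh$ and $\langle\xi,e\rangle=hw+Bht=Ah$. Thus $\langle\xi,x^*\rangle=Bh$, and the component is the section of $S^n$ by a hyperplane through $x^*$.
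\end{proof}

\begin{corollary}\label{candidates}
Assume that $dB\leq1$. Then an extremal set is a focal cap, a polar cap $C_s$ with $s<t_0$, or the complement of such a polar cap.
\end{corollary}

\begin{proof}
By Lemma \ref{hsiang} it is enough to prove this for $F$. By Proposition \ref{ode} and Lemma \ref{polar}, each component of $\partial F$ is a sphere $\partial K_\xi$ or a parallel $\{t=s\}$ with $s<t_0$. We must show that there is only one component.

Two spheres of the first kind always meet, so at most one occurs. Such a sphere meets $\{t\geq t_0\}$, hence it lies above all the parallels that occur.

Suppose that there are several components. One of them is then a parallel, and we let $\{t=s_1\}$ be the lowest. Passing to the complement, we may assume that $F\supset C_{s_1}$. Then $H_\mu>0$ on $\partial F$, by Lemma \ref{polar}.

If there is another parallel, $F$ lies above the next one, and the same lemma gives $H_\mu<0$. If there is none, then $F=C_{s_1}\cup K_\xi$ with $-e\notin\overline{K_\xi}$. This means that $\langle\xi,e\rangle<0$, and Lemma \ref{focal} i) gives $H_\mu\leq0$. Both cases are contradictory.
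\end{proof}

\subsection{A contraction onto a round sphere}

We now assume that $dB>1$, that is $-n<\alpha<n-2$. The system \eqref{system} then has a negative coefficient, and we argue instead by comparison with \eqref{levy}. Put
\[
\theta=\frac\beta d\in(0,1),\qquad\varepsilon=2\theta-1=\frac{\alpha+1}{n-1},\qquad\rho=\frac{1+|x|}{1-|x|}.
\]
The hypothesis we need is
\begin{equation}\label{hyp}
\alpha\leq-1,\qquad\text{or}\qquad\alpha\geq\frac{n-4}{3},\qquad\text{or}\qquad\varepsilon\rho^{2+2\varepsilon}\leq\frac83 .
\end{equation}

\begin{proposition}\label{contraction}
Assume that $-n<\alpha<n-2$ and that \eqref{hyp} holds. There exist a constant $c_0>0$ and a homeomorphism $T$ of $S^n$, mapping polar caps onto polar caps, with the following properties.
\begin{enumerate}[i)]
\item $P(E)\geq c_0P_\sigma(T(E))$ for all Borel sets $E$, with equality for polar caps.
\item The image of $\mu$ under $T$ has a density with respect to $\sigma$ which is a positive, strictly decreasing function of $t$.
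\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: a conformal metric.} Let $\vartheta$ be the distance from $-e$, and put $c=\frac12(\rho+\rho^{-1})$ and $c_1=\frac12(\rho-\rho^{-1})$. Define
\[
z=\frac{|y-x|^2}{1-|x|^2}=c+c_1\cos\vartheta\in[\rho^{-1},\rho],\qquad\text{so that}\quad c_1^2\sin^2\vartheta=2cz-z^2-1 .
\]
Multiply the round metric by $z^{-2\theta}$. Up to constant factors, $P$ is the Riemannian perimeter of the new metric, and $\mu$ has density $z^\theta$ with respect to its volume.

The parallels have radius $\varphi=z^{-\theta}\sin\vartheta$. The derivative of $\varphi$ with respect to the new arc length along a meridian is
\[
b=\cos\vartheta+\frac{\theta c_1\sin^2\vartheta}{z}=\frac{(1-\theta)z^2+\varepsilon cz-\theta}{c_1z}=\frac{(1-\theta)(z-z_0)(z+z_1)}{c_1z}.
\]
Here $z_0\in(\rho^{-1},\rho)$, because $b=\pm1$ at the poles, and $z_0z_1=\theta/(1-\theta)$. So $\varphi$ increases up to its maximum $R$, reached at $z=z_0$, and then decreases. A direct computation gives
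\[
\frac{1-b^2}{\varphi^2}=(1-\theta)^2z^{2\theta}+2\theta(1-\theta)cz^{2\theta-1}+\theta^2z^{2\theta-2}.
\]
The derivative of the right-hand side is $2\theta(1-\theta)c_1z^{2\theta-2}b$. Its minimum is therefore at $z_0$, where it equals $R^{-2}$. Hence
\begin{equation}\label{slope}
b^2\leq1-\varphi^2/R^2 .
\end{equation}

\textit{Step 2: the map.} Let $T$ preserve the meridians and send $\vartheta$ to $\tilde\vartheta$, where $\vartheta\mapsto\tilde\vartheta$ is the increasing bijection of $[0,\pi]$ with $R\sin\tilde\vartheta=\varphi$. We give the source the new metric and the target the round metric of radius $R$. Then $T$ is an isometry on each parallel. It stretches the meridians by the factor $j=|b|(1-\varphi^2/R^2)^{-1/2}$, and $j\leq1$ by \eqref{slope}.

The image of $\mu$ has density proportional to $U=z^\theta/j$. With $\kappa=(Rc_1)^{-2}$,
\[
U^2b^2=z^{2\theta}(1-\varphi^2/R^2)=z^{2\theta}+\kappa(z^2-2cz+1).
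\]
This function of $z$ has a double zero at $z_0$. Taylor's formula yields
\begin{equation}\label{U}
U^2=\frac{c_1^2}{(1-\theta)^2}\Big(\frac{z}{z+z_1}\Big)^2\big(\kappa+G(z)\big),
\end{equation}
where
\[
G(z)=\varepsilon(1+\varepsilon)\int_0^1(1-\tau)\,m^{\varepsilon-1}d\tau,\qquad m=\tau z+(1-\tau)z_0 .
\]
So $U$ is continuous, and $U\geq z^\theta>0$. It follows that $j$ is bounded below. Thus $T$ is bi-Lipschitz and $1$-Lipschitz. It maps essential boundaries onto essential boundaries without increasing $\mathcal{H}^d$, and i) follows.

\textit{Step 3: monotonicity.} Since $z$ decreases with $t$, it remains to prove that
\begin{equation}\label{logder}
z\,\frac{d}{dz}\log U^2=\frac{2z_1}{z+z_1}+\frac{zG'}{\kappa+G}
\end{equation}
is positive on $[\rho^{-1},\rho]$. We have $G'=-\varepsilon(1-\varepsilon^2)\int_0^1\tau(1-\tau)m^{\varepsilon-2}d\tau$, and we distinguish three cases.

$\bullet$ If $\alpha\leq-1$, then $-1<\varepsilon\leq0$ and $G'\geq0$.

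$\bullet$ If $\alpha\geq\frac{n-4}3$, then $\theta\geq2/3$ and $G>0$. From $\tau z\leq m$ we get $-zG'\leq2(1-\theta)G$. So it suffices to show that $z_1/(z+z_1)\geq1-\theta$, that is, $\theta z_1\geq(1-\theta)z$. The equation of the root $-z_1$ gives $(1-\theta)z_1>\varepsilon c>\varepsilon\rho/2$. The claim follows because $z\leq\rho$, and because $\theta\varepsilon\geq2(1-\theta)^2$ when $\theta\geq2/3$.

$\bullet$ Otherwise $0<\varepsilon<1/3$, $G>0$ and $1<z_0z_1<2$. From $m^2\geq4\tau(1-\tau)zz_0$ and $m\leq\rho$ we get $-zG'\leq\varepsilon\rho^\varepsilon/(4z_0)$. Moreover
\[
\kappa=\frac{z_0^{1+\varepsilon}}{(\rho-z_0)(z_0-\rho^{-1})}>\rho^{-1-\varepsilon},\qquad\frac{2z_1}{z+z_1}\geq\frac{2}{3\rho z_0}.
\]
Hence \eqref{logder} is positive when $\varepsilon\rho^{2+2\varepsilon}\leq8/3$.
\end{proof}

\subsection{Isoperimetric inequality for $\mu_x^{n,\alpha}$}

We can now state our first main result. A set and its complement have the same perimeter, so we only consider volumes up to $1/2$.

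\begin{theorem}[Extremal sets]\label{main}
Let $n\geq2$, $0<|x|<1$ and $0<v\leq1/2$. Let $C$ be the polar cap of measure $v$.
\begin{enumerate}[i)]
\item Let $\alpha>n$ or $\alpha<-n$. Then $v_0<1/2$. If $v\leq v_0$, the only extremal set of measure $v$ is $C$. If $v_0\leq v\leq1/2$, the extremal sets are exactly the focal caps of measure $v$.
\item Let $\alpha=n$. If $v<1/2$, the only extremal set is $C$. If $v=1/2$, the extremal sets are exactly the focal caps.
\item Let $-n<\alpha<n$ and assume \eqref{hyp}. Then the only extremal sets are $C$ and, if $v=1/2$, its complement.
\end{enumerate}
\end{theorem}

\begin{proof}
In case i) we have $nB<1$. By Lemma \ref{focal} ii), $V$ decreases strictly from $1-v_0$ to $v_0$, so that $v_0<1/2$. The polar caps with $s<t_0$ have measure less than $v_0$, and their complements have measure greater than $1-v_0$. Thus, for each $v$, Corollary \ref{candidates} leaves a single candidate up to rotations fixing $e$. It is extremal, because extremal sets exist.

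In case ii), $V\equiv1/2$. The focal caps have constant $H_\mu$, so by the first variation formula they all have the same perimeter. We conclude as before.

Next let $n-2\leq\alpha<n$, that is $\frac1n<B\leq\frac1d$. By Corollary \ref{candidates} and Lemma \ref{focal} iii), an extremal set is a cap $C_s$ with $s\leq t_0$, or its complement. If it is a complement and $v<1/2$, then $\mu(C_s)=1-v>v$. Lemma \ref{polar} gives $P(C_s)>P(C)$, a contradiction.

Finally let $-n<\alpha<n-2$, and let $T$ be given by Proposition \ref{contraction}. Let $E$ have measure $v$. By Point ii) of that proposition and the bathtub principle, $C$ is the only minimizer of $\sigma(T(\cdot))$ among the sets of $\mu$-measure at least $v$. Applying this to $E$ and to its complement gives
\begin{equation}\label{between}
\sigma(T(C))\leq\sigma(T(E))\leq1-\sigma(T(C)).
\end{equation}
The isoperimetric profile of $\sigma$ is symmetric about $1/2$ and strictly increasing on $[0,1/2]$. By \eqref{levy} and \eqref{between},
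\[
P(E)\geq c_0P_\sigma(T(E))\geq c_0P_\sigma(T(C))=P(C).
\]
Equality forces equality on one side of \eqref{between}, and then $E$ or its complement is $C$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] In case i) the extremal set is unique up to the volume $v_0$. Beyond $v_0$ the extremal sets form a family parametrized by $S^{n-1}$. At volume $1/2$ they are the hemispheres whose boundary passes through $x/|x|$.
\item[(b)] For the harmonic measure, \eqref{hyp} holds for all $x$ if $n\leq7$. For $n\geq8$ it reads $\rho^{2(n+1)/(n-1)}\leq\frac43(n-1)$, which is true as soon as $|x|\leq1-3/\sqrt n$.
\item[(c)] When $-1<\alpha<\frac{n-4}3$ and $|x|$ is close to $1$, the function $U$ in \eqref{U} is not monotone, so the argument does not apply. We expect Point iii) to remain true there, but we have not proved it.
\end{itemize}
\end{remark}

\section{Functional forms}\label{sec:functional}

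In this section we first integrate the isoperimetric inequality. We then turn to the Poincar\'e inequality, which we treat independently of Section \ref{sec:iso}.

\subsection{Concentration inequality}

We write $E_r$ for the open $r$-neighborhood of $E$ in the geodesic distance.

\begin{corollary}
Assume that we are in case ii) or iii) of Theorem \ref{main}. Let $E$ be a Borel set with $1/2\leq\mu(E)<1$, and let $D$ be the cap centered at $x/|x|$ with $\mu(D)=\mu(E)$. Then $\mu(E_r)\geq\mu(D_r)$ for all $r>0$.
\end{corollary}

\begin{proof}
For $v\geq1/2$, let $I(v)$ be the perimeter of the cap of measure $v$ centered at $x/|x|$. By the coarea formula and Theorem \ref{main}, the non-decreasing function $m(r)=\mu(E_r)$ satisfies $m'\geq I(m)$ almost everywhere. Hence $\int_{\mu(E)}^{m(r)}dv/I(v)\geq r$ as long as $m(r)<1$. For $D$ this is an equality.
\end{proof}

\subsection{Spectral gap}\label{sec:gap}

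Recall that $\lambda_x^{n,\alpha}$ is the largest $\lambda$ such that $\lambda\operatorname{Var}_\mu(F)\leq\int|\nabla F|^2d\mu$ for all smooth $F$. Set
\[
\alpha_n=-n-\frac{2(n+2)}{n+1},\qquad p_\alpha=\frac{\alpha+\sqrt{\alpha^2+4\alpha+4n}}{4}.
\]

\begin{theorem}[Uniform spectral gap]\label{gap}
For all $n\geq2$ and $\alpha\in\mathbb{R}$,
\[
\inf_{|x|<1}\lambda_x^{n,\alpha}=
\begin{cases}
n&\text{if }\alpha\geq2\text{ or }\alpha\leq\alpha_n,\\[2pt]
\frac{n(\alpha+2)}{4}&\text{if }0\leq\alpha\leq2,\\[2pt]
\frac{n-\alpha}{2}&\text{if }-n\leq\alpha\leq0,\\[2pt]
n+\frac{n+2}{2}\,p_\alpha-\frac{n+\alpha}{4}&\text{if }\alpha_n\leq\alpha\leq-n .
\end{cases}
\]
\end{theorem}

\begin{remark}
The proof shows that the last expression lies between $n-1$ and $n$. So the infimum always belongs to $[n/2,n]$, and it equals $n/2$ only for $\alpha=0$. For $\alpha=1$, the bound $\frac{n-1}2$ of \cite{bmz} is improved to the optimal $\frac{3n}4$.
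\end{remark}

Let $x\neq0$, $s=\langle y,x\rangle/|x|$ and $\zeta=a-s$. Then $\mu$ has density proportional to $\zeta^{-\beta}$, and its generator is $\mathcal{L}=\Delta+\beta\zeta^{-1}\langle\nabla s,\nabla\cdot\rangle$. The non-negative functions $X=(1-s^2)/\zeta^2$ and $Y=(a^2-1)/\zeta^2$ satisfy
\begin{equation}\label{XY}
X-\frac{2s}{\zeta}=1-Y .
\end{equation}
For $p\in\mathbb{R}$, define
\begin{align*}
R_p&=n+(\beta-p)(p-1)X+\big(2\beta-(n+2)p\big)\frac s\zeta,\\
N_p&=n+p(\beta-p+1)X+\big(\beta-(n+2)p\big)\frac s\zeta .
\end{align*}
The following lemma is the form in which we use the criteria of \cite{barta,chenwang}.

\begin{lemma}\label{criterion}
For all real $p$ and $p'$, we have $\lambda_x^{n,\alpha}\geq\min\{\min R_p,\ \min N_{p'}\}$.
\end{lemma}

\begin{proof}
Let $F$ be a non-constant function with $\mathcal{L}F=-\lambda F$.

Suppose first that $F$ is not a function of $s$. Then it is not invariant under some reflection fixing $x$, say $y_1\mapsto-y_1$. Its odd part is a Dirichlet eigenfunction on the hemisphere $\{y_1>0\}$. A direct computation gives
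\begin{equation}\label{Np}
\mathcal{L}(y_1\zeta^{p'})=-N_{p'}\,y_1\zeta^{p'}.
\end{equation}
Barta's inequality states that the first Dirichlet eigenvalue is at least $\inf(-\mathcal{L}u/u)$, for any smooth $u$ positive in the domain. Hence $\lambda\geq\min N_{p'}$.

Suppose now that $F=g(s)$. Then $g$ is smooth on $[-1,1]$, and $\mathcal{L}F=(1-s^2)g''+bg'$ with $b=-ns+\beta(1-s^2)/\zeta$. Put $\mathcal{L}^\sharp u=((1-s^2)u'+bu)'$. Then $\mathcal{L}^\sharp g'=-\lambda g'$, and a direct computation gives $\mathcal{L}^\sharp\zeta^p=-R_p\zeta^p$.

Multiplying $F$ by a constant, we may assume that $u=g'-\zeta^p$ is non-positive and vanishes at some point $s_0$. Then $\mathcal{L}^\sharp u(s_0)\leq0$. This is clear if $s_0$ is interior. If $s_0=\pm1$, the coefficient of $u''$ vanishes and that of $u'$ is $\mp(n+2)$, so it holds as well. This inequality reads $\lambda\geq R_p(s_0)$.
\end{proof}

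\begin{proof}[Proof of Theorem \ref{gap}]
The value $\lambda_0^{n,\alpha}=n$ is at least the right-hand side, so for the lower bound we may take $x\neq0$.

\textit{Lower bound.} We apply Lemma \ref{criterion}, starting with $R_p$. The last two items use \eqref{XY}.

$\bullet$ If $\alpha\geq2$ or $\alpha\leq-n$, take $p=\frac{2\beta}{n+2}$. Then $R_p=n+\frac{n\beta}{n+2}\big(\frac{2\beta}{n+2}-1\big)X\geq n$.

$\bullet$ If $0\leq\alpha\leq2$, take $p=\alpha/2$. Then $R_p=n-\frac n2(1-p)(1-Y)\geq\frac{n(\alpha+2)}4$.

$\bullet$ If $-n\leq\alpha\leq0$, take $p=0$. Then $R_0=n-\beta(1-Y)\geq\frac{n-\alpha}2$.

We turn to $N_p$. For $p_0=\frac\beta{n+2}$ we get $N_{p_0}=n+p_0\big(\frac{n+1}{n+2}\beta+1\big)X$. This is at least $n$ unless $-\frac{n+2}{n+1}<\beta<0$, that is, unless $\alpha_n<\alpha<-n$.

In that remaining range we take $p=p_\alpha$, the larger root of $2p^2-\alpha p-\beta$. This polynomial is negative at $\beta/n$ and positive at $p_0$, so $\beta/n<p_\alpha<p_0$. The equation of $p_\alpha$ says that
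\[
p_\alpha(\beta-p_\alpha+1)=\tfrac12\big((n+2)p_\alpha-\beta\big)=:-\delta,
\]
and the bounds on $p_\alpha$ give $0<\delta<|\beta|/n<1$. By \eqref{XY},
\begin{equation}\label{dip}
N_{p_\alpha}=n-\delta(1-Y)\geq n-\delta .
\end{equation}
This proves the lower bound in all cases.

\textit{Upper bound.} The value $n$ is attained at $x=0$. In the other cases we let $|x|\to1$ along a ray, so that $a\downarrow1$. We compute Rayleigh quotients with the measure $m_a=\zeta^{-\beta}\sigma$. Note that $(1-s)^q$ is $\sigma$-integrable if and only if $2q+n>0$.

$\bullet$ Let $-n<\alpha<0$. Then $m_1$ is finite. For $a=1$, the function $F=s-\beta/(n-\beta)$ satisfies $\mathcal{L}F=-(n-\beta)F$ away from the pole $s=1$. The pole gives no boundary term in the integrations by parts. So $F$ has mean zero and Rayleigh quotient $n-\beta=\frac{n-\alpha}2$ for $m_1$. We conclude by dominated convergence.

$\bullet$ Let $0\leq\alpha<2$ and $F=(1-s)^{1+\alpha/2}$. The functions $F$, $F^2$ and $|\nabla F|^2$ are $m_1$-integrable. For $a=1$ we have $\mathcal{L}F=-\frac{n(\alpha+2)}4F$, again with no boundary term. Since $m_a(S^n)\to\infty$,
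\[
\int F^2dm_a-\frac{(\int F\,dm_a)^2}{m_a(S^n)}\longrightarrow\int F^2dm_1 .
\]
Hence the Rayleigh quotient tends to $\frac{n(\alpha+2)}4$.

$\bullet$ Let $\alpha_n<\alpha<-n$ and $F_a=y_1\zeta^{p_\alpha}$, which has mean zero. By \eqref{Np} and \eqref{dip}, its Rayleigh quotient is
\[
n-\delta+\delta\,\frac{\int YF_a^2\,dm_a}{\int F_a^2\,dm_a}.
\]
The denominator stays bounded away from zero, by Fatou's lemma. Since $y_1^2\leq2\zeta$ and $a-1\leq\zeta$, the integrand $YF_a^2\zeta^{-\beta}$ is at most $2(a+1)\zeta^{2p_\alpha-\beta}$. This bound is dominated by a $\sigma$-integrable function, because $2(2p_\alpha-\beta)+n=4p_\alpha-\alpha>0$. As $Y\to0$ away from the pole, the quotient tends to $n-\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baixia} J.~Bai and C.~Xia, \emph{An Alexandrov-type theorem in warped product manifolds with radial density}, arXiv:2608.08548 (2026).

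\bibitem{barta} J.~Barta, \emph{Sur la vibration fondamentale d'une membrane}, C. R. Acad. Sci. Paris \textbf{204} (1937), 472--473.

\bibitem{bmz} F.~Barthe, Y.~Ma and Z.~Zhang, \emph{Logarithmic Sobolev inequalities for harmonic measures on spheres}, J. Math. Pures Appl. \textbf{102} (2014), 234--248.

\bibitem{betta} M.~F. Betta, F.~Brock, A.~Mercaldo and M.~R. Posteraro, \emph{A weighted isoperimetric inequality and applications to symmetrization}, J. Inequal. Appl. \textbf{4} (1999), 215--240.

\bibitem{borell} C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. \textbf{30} (1975), 207--216.

\bibitem{boyer} W.~Boyer, B.~Brown, G.~R. Chambers, A.~Loving and S.~Tammen, \emph{Isoperimetric regions in $\mathbb{R}^n$ with density $r^p$}, Anal. Geom. Metr. Spaces \textbf{4} (2016), 236--265.

\bibitem{bray} H.~Bray and F.~Morgan, \emph{An isoperimetric comparison theorem for Schwarzschild space and other manifolds}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1467--1472.

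\bibitem{chambers} G.~R. Chambers, \emph{Proof of the log-convex density conjecture}, J. Eur. Math. Soc. \textbf{21} (2019), 2301--2332.

\bibitem{chenwang} M.-F. Chen and F.-Y. Wang, \emph{Estimation of spectral gap for elliptic operators}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1239--1267.

\bibitem{hutchings} M.~Hutchings, \emph{The structure of area-minimizing double bubbles}, J. Geom. Anal. \textbf{7} (1997), 285--304.

\bibitem{johne} F.~Johne and L.~Silini, \emph{Alexandrov theorem for constant weighted mean curvature surfaces}, arXiv:2608.05119 (2026).

\bibitem{ledoux} M.~Ledoux, \emph{The concentration of measure phenomenon}, Amer. Math. Soc., 2001.

\bibitem{mazhang} Y.~Ma and Z.~Zhang, \emph{Logarithmic Sobolev and Poincar\'e inequalities for the circular Cauchy distribution}, Electron. Commun. Probab. \textbf{19} (2014), no.~10, 1--9.

\bibitem{maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Univ. Press, 2012.

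\bibitem{milman} E.~Milman, \emph{Harmonic measures on the sphere via curvature-dimension}, Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017), 437--449; arXiv:1505.04335.

\bibitem{morgan} F.~Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5041--5052.

\bibitem{rcbm} C.~Rosales, A.~Ca\~nete, V.~Bayle and F.~Morgan, \emph{On the isoperimetric problem in Euclidean space with density}, Calc. Var. Partial Differential Equations \textbf{31} (2008), 27--46.

\bibitem{ss} G.~Schechtman and M.~Schmuckenschl\"ager, \emph{A concentration inequality for harmonic measures on the sphere}, Geometric aspects of functional analysis (Israel, 1992--1994), Birkh\"auser, 1995, 255--273.

\bibitem{sudakov} V.~N. Sudakov and B.~S. Tsirelson, \emph{Extremal properties of half-spaces for spherically invariant measures}, Zap. Nauchn. Sem. LOMI \textbf{41} (1974), 14--24.

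\bibitem{yao} N.~Yao and Z.~Zhang, \emph{Beckner inequalities for Moebius measures on spheres}, ESAIM Probab. Stat. \textbf{23} (2019), 552--566.

\end{thebibliography}

\end{document}
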